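\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\newcommand{\N}{\mathbf N}\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}\newcommand{\Fq}{\mathbf F_q}
\newcommand{\bD}{\boldsymbol D}\newcommand{\one}{\mathbf 1}
\newcommand{\II}{\mathfrak I}\newcommand{\E}{\mathscr E}
\newcommand{\T}{\mathscr T}\newcommand{\OO}{\mathscr O}
\newcommand{\cP}{\mathcal P}\newcommand{\cC}{\mathcal C}
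\newcommand{\Dtot}{\mathscr D_{\mathrm{tot}}}
\newcommand{\Ceff}{C_{\mathrm{eff}}(X)}
\newcommand{\eps}{\varepsilon}
\newcommand{\sumy}{\sideset{}{^{y}}\sum}
\let\leq\leqslant \let\geq\geqslant

\title[Counting curves on surfaces]
{A short proof of Bourqui's theorem\\ on counting curves on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourqui proved the geometric Manin conjectures, on an explicit part of the
dual of the effective cone, for surfaces whose Cox ring has one relation of
linear type. We give a short proof of his theorem. The explicit generating
series of the original argument are replaced by one inequality, which comes
from the smoothness of the universal torsor. The auxiliary hypothesis of the
theorem turns out to be automatic, and the estimates are uniform in the
finite field.
\end{abstract}

\maketitle

\section{Introduction}

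This note is about the curves of given degree on a \emph{linear intrinsic
hypersurface} of dimension two. This is a surface whose Cox ring is defined by
one trinomial, each term of which contains a variable to the first power (see
Section~\ref{sec:cox} for the exact definition). Twenty of the generalized del
Pezzo surfaces classified by Derenthal \cite{Der14} are of this kind.
Following his work in \cite{Bou09,Bou11,Bou12}, Bourqui established in
\cite{Bou} the result below, under an additional hypothesis on the
intersections of the coordinate divisors.

\begin{thm}
Let $C$ be a curve and $X$ a surface over a perfect field, as in
Section~\ref{sec:conj}, and suppose that $X$ is a linear intrinsic
hypersurface. For every $\lambda>0$, the geometric Manin conjectures for
morphisms $C\to X$ hold on an explicit union of cones
$\cP_\lambda\subset\Ceff^\vee$. On the whole of $\Ceff^\vee$, they are
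equivalent to an estimate for one explicit sum.
\end{thm}

The precise statement is Theorem~\ref{thm:main}. It contains the four
assertions of \cite[Th\'eor\`eme 6.2]{Bou}, with the same decomposition of the
counting function and the same cones. We do not enlarge these cones; our
purpose is to simplify the proof.

The decomposition comes from a lifting to the universal torsor, a partial
M\"obius inversion and the Riemann--Roch theorem. These steps are Bourqui's.
They enter the statement itself, so we keep them and prove what we need of
them. The bulk of \cite{Bou}, namely Section~4 and the appendix, is the
analysis of the resulting sums. There, several families of local generating
series are split according to the configurations of the coordinate divisors
and put into rational form, and the degrees of their numerators are bounded.
Peyre's constant is then recovered from a cancellation between these series
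and a point count on each stratum of the torsor.

We compute none of these series. The Jacobian criterion on the torsor gives a
bound for their individual coefficients (Lemma~\ref{lem:key}). This bound has
enough slack for one convolution estimate (Proposition~\ref{prop:mean}) to
handle the main term and both error terms. The constant is found by computing
one local volume in two ways (Lemma~\ref{lem:density}). As by-products, the
additional hypothesis of \cite{Bou} disappears (Remark~\ref{rem:hyp}), and the
same estimates serve both for counting over a fixed finite field and for the
irreducibility of the spaces of morphisms.

The convolution method for multiplicative functions is classical; for
functions of several variables arising from torsors, compare \cite{Der09}.
Reading the local factors of the constant as volumes on the torsor is an idea
of Peyre and Salberger \cite{Pey95,Sal98}. Recent work on smooth del Pezzo
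surfaces of degree four and five, whose Cox rings have several relations, can
be found in \cite{Tan26,BFG26} and is not used here. No result of
\cite{Bou,Bou09,Bou11,Bou12} is assumed.

\section{Geometric Manin conjectures}\label{sec:conj}

Fix a perfect field $k$. Let $C$ be a curve of genus $g$ and $X$ a surface,
both smooth, projective and geometrically integral over $k$. Our standing
assumptions are those of \cite{Bou}: the geometric Picard group of $X$ is free
of finite rank $\rho$, with trivial Galois action, and $-K_X$ is interior to
the effective cone $\Ceff$, which is finitely generated. Put
\[
\Lambda=\Ceff^\vee\cap\Pic(X)^\vee,\qquad d(y)=\langle y,-K_X\rangle .
\]
For $y\in\Lambda$, let $H_y$ be the scheme of morphisms $C\to X$ of degree $y$
that meet the dense open set $X_0$ defined in Section~\ref{sec:cox}.

Spread out $C$, $X$, $X_0$ and a basis of $\Pic(X)$ over a finitely generated
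subring $R\subset k$, so that the fibres of $C$ and $X$ are smooth, projective
and geometrically integral. A \emph{specialization} is the base change by a
homomorphism $R\to\Fq$. We keep the letters $C$, $X$, $H_y$ for the
specialized objects; $\rho$ and $\Lambda$ do not change, degrees being read on
the chosen basis. If $k$ is finite then $R=k$. If $k=\Q$, the specializations
are the reductions over $\mathbf F_{p^r}$ for almost all $p$.

In a specialization, $v$ denotes a closed point of $C$, with residue field
$\kappa_v$ of cardinality $q_v$, and $h$ is the class number of $C$. Set
\[
\beta=\frac{h\,q^{1-g}}{q-1},\qquad
\gamma=q^{2-2g}\,\beta^{\rho}\prod_v(1-q_v^{-1})^{\rho}\,
\frac{\#X(\kappa_v)}{q_v^2}.
\]
We recall that $C$ has a divisor of degree one, and that by Weil's theorem
\begin{equation}\label{eq:weil}
(\sqrt q-1)^{2g}\leq h\leq(\sqrt q+1)^{2g},\qquad
\#\{v:\deg v=n\}\leq(2g+2)\,q^n .
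\end{equation}

\smallskip
\noindent\textbf{Notation.} \emph{We write $A\ll B$ when $|A|\leq q^{c}B$ for a
constant $c$ independent of $y$, of the summation variables and of the
specialization.} The constant may depend on the original $C$ and $X$ and on
the parameters $\delta$, $\lambda$ below. Since $q\geq2$, ordinary constants
are absorbed, and for fixed $q$ this is the usual notation.

\begin{defi}\label{def:error}
Let $\cP\subset\Ceff^\vee$ be a finite union of cones, and let $f$ be a
function on $\Lambda$, given in each specialization. For the first two items,
take $k=\Fq$. We call $f$ an \emph{error term on $\cP$}
\begin{enumerate}
\item \emph{of type I} if $\sum_{y\in\cP\cap\Lambda}f(y)\,t^{d(y)}$ is
dominated, coefficient by coefficient, by a series that converges for
$|t|<q^{-1}$ and is meromorphic on a larger disc, with poles of order at most
$\rho-1$ on $|t|=q^{-1}$; \emph{of strong type I} if this holds for every
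finite union of cones contained in $\cP$;
\item \emph{of type II} if $q^{-d(y)}f(y)\to0$ as $y\in\cP$ and
$\dist(y,\partial\cP)\to\infty$;
\item \emph{of geometric type} if, for each $y\in\cP\cap\Lambda$ far enough
from $\partial\cP$ and all closed points $\mathfrak p$ of some dense open
subset of $\Spec R$, we have $q^{2g-2-d(y)}f(y)\to0$ as $\Fq$ runs through the
finite extensions of $R/\mathfrak p$.
\end{enumerate}
We call $f$ a \emph{dominant term} if $f-\gamma q^{d(y)}$ is an error term
(for the geometric type, if $f-q^{d(y)+2-2g}$ is one).
\end{defi}

\begin{defi}
\emph{Manin I}, \emph{strong Manin I} and \emph{Manin II} hold on $\cP$ if
$\#H_y(\Fq)$ is a dominant term of the corresponding type on $\cP$.
\emph{Geometric Manin} holds on $\cP$ if $H_y$ is geometrically irreducible of
dimension $d(y)+2-2g$ for every $y\in\cP\cap\Lambda$ far enough from
$\partial\cP$.
\end{defi}

\begin{lem}\label{lem:LW}
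Geometric Manin holds on $\cP$ if and only if $\#H_y(\Fq)$ is a dominant term
of geometric type on $\cP$.
\end{lem}

\begin{proof}
Put $n=d(y)+2-2g$. Being geometrically irreducible of dimension $n$ is a
constructible condition on $\Spec R$ \cite[9.2.6, 9.7.7]{EGA}, and closed
points are dense. So it suffices to consider a closed fibre. By the Lang--Weil
estimate \cite{LW}, $q^{-n}\#H_y(\Fq)$ tends to $1$ along finite extensions if
and only if $H_y$ has dimension $n$ and exactly one geometric component of
that dimension. By deformation theory, every component of $H_y$ has dimension
at least $n$ \cite[Theorem 2.6]{Deb}.
\end{proof}

\section{Cox ring, M\"obius inversion and lifting to the torsor}\label{sec:cox}

\subsection{Linear intrinsic hypersurfaces}
From now on $X$ is a linear intrinsic hypersurface. This means that $\Cox(X)$
is generated by nonconstant sections $(s_i)_{i\in\II}$, with zero divisors
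$\E_i$, subject to a single homogeneous relation
\[
F=\sum_{j\in J}s_j\prod_{i\in I_j}s_i^{b_i},\qquad b_i\geq1 .
\]
Here $\II=I\sqcup J$, the $I_j$ are disjoint nonempty subsets of $I$, and
$(\E_i)_{i\in I}$ is a basis of $\Pic(X)$. Any such $J$ is an \emph{admissible
choice of variables}; we fix one. Let $\Dtot$ be the degree of $F$, and put
\[
X_0=X\setminus\bigcup_{i\in\II}\E_i,\qquad b=\max b_i,\qquad
y_i=\langle y,\E_i\rangle,\qquad m(y)=\min_{i\in\II}y_i .
\]
A subset $S\subset\II$ is \emph{incident} if
$\bigcap_{i\in S}\E_i\neq\varnothing$. The universal torsor is the
$\mathbf G_m^I$-torsor
$\T=\Spec_X\bigoplus_{n\in\Z^I}\OO_X(\sum n_i\E_i)$. The following description
is standard (cf.\ \cite{BH}).

\begin{lem}\label{lem:torsor}
The $s_i$ identify $\T$ with the open subscheme of $\{F=0\}$ where the set
$\{i:s_i=0\}$ is incident. In particular $\#J=3$, and $dF$ vanishes nowhere on
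$\T$. Moreover $-K_X=\sum_{i\in\II}\E_i-\Dtot$.
\end{lem}

\begin{proof}
If $M$ is a monomial of ample degree, the open set $\{M\neq0\}$ of $X$ is
affine, and its preimage in $\T$ is $\Spec\Cox(X)[1/M]$. These sets cover $X$,
so $\T$ is the union of the open sets $\{M\neq0\}$ of $\{F=0\}$. A point $s$
of $\T$ maps into $\bigcap_{s_i=0}\E_i$. Conversely, let $F(s)=0$, and suppose
that this intersection contains a point. Some $M$ is nonzero at that point. It
involves no coordinate vanishing at $s$, so $s\in\T$.

As $\T$ is smooth of dimension $\rho+2$, we get $\#J=3$ and $dF\neq0$ on $\T$.
The residue of $F^{-1}\bigwedge ds_i$ is a nowhere vanishing top form on $\T$,
homogeneous of degree $\sum\E_i-\Dtot$. It therefore trivializes
$K_X+\sum\E_i-\Dtot$.
\end{proof}

We write $J=\{1,2,3\}$. We enlarge $R$ so that the family of incident sets and
the conclusions of the lemma are the same in every specialization, and we work
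in a specialization from here on.

\subsection{M\"obius inversion}
For $e\in\Z^\II$, let $\chi(e)=1$ if $e\in\N^\II$ and the support of $e$ is
incident, and $\chi(e)=0$ otherwise. Write $|e|=\sum e_i$, and let $\one_S$
and $\one_i$ be the indicator vectors of $S$ and $\{i\}$. Define
\begin{equation}\label{eq:mob}
\nu(e)=\sum_{S\subset J}(-1)^{\#S}\chi(e-\one_S),
\qquad\text{so that}\qquad
\chi(e)=\sum_{\substack{0\leq e'\leq e\\ e'_i=e_i\ (i\in I)}}\nu(e').
\end{equation}
Call $e$ \emph{ordinary} if $e=0$ or $e=\one_i$ with $i\in I$. The definition
gives at once:
\begin{itemize}
\item $|\nu|\leq8$, $\nu(e)=1$ for ordinary $e$, and $\nu(\one_j)=0$ for
$j\in J$;
\item if $\nu(e)\neq0$, then $\{i\in I:e_i>0\}$ is incident and $e_j\leq1$ for
all $j\in J$.
\end{itemize}
For a tuple $\bD=(D_i)_{i\in\II}$ of effective divisors on $C$, let
$v(\bD)\in\N^\II$ be its vector of multiplicities at $v$, and put
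$|\bD|=\sum\deg D_i$ and $\nu(\bD)=\prod_v\nu(v(\bD))$.

\subsection{Lifting the counting problem}
For $y\in\Lambda$, the symbol $\sum^y$ denotes the sum over the effective
tuples $\bD$ with
\[
\deg D_i=y_i\quad(i\in I),\qquad \deg D_j\leq y_j\quad(j\in J).
\]
Write $\E_j=\sum_{i\in I}c_{ij}\E_i$ in $\Pic(X)$, and put
$B_j=\sum_{i\in I}c_{ij}D_i-D_j$. Let $N^*(\bD)$ be the number of triples of
nonzero rational functions $x_j\in H^0(C,\OO(B_j))$ with $x_1+x_2+x_3=0$.

\begin{lem}\label{lem:lift}
We have $\#H_y(\Fq)=\sum^y\nu(\bD)\,N^*(\bD)$.
\end{lem}

\begin{proof}
Let $K=\Fq(C)$. The morphisms meeting $X_0$ are the points of $X_0(K)$. Each
has a unique lift to $\T(K)$ with $s_i=1$ for all $i\in I$. So they correspond
to the triples $x\in(K^*)^3$ of sum zero.

The other lifts of $x$ are $s_i=\tau_i$, $s_j=x_j\prod_i\tau_i^{c_{ij}}$, with
$\tau\in(K^*)^I$. By Lemma~\ref{lem:torsor}, such a lift lies in
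$\T(\OO_{C,v})$ if and only if $\chi(v(s))=1$. As $\T\to X$ is a torsor, the
lifts with this property form exactly one orbit under $(\OO_{C,v}^*)^I$, and
$v(s_i)$ is then the multiplicity at $v$ of the pull-back of $\E_i$.

Hence $\#H_y(\Fq)$ is the sum of $\prod_v\chi(v((D_i)_{i\in I},(Z_j)_{j\in J}))$
over all triples $x$ and all effective $(D_i)_{i\in I}$ of degrees $y_i$,
where $Z_j=\dv(x_j)+\sum_ic_{ij}D_i$. By \eqref{eq:mob}, this product is the
sum of $\nu(\bD)$ over the divisors $0\leq D_j\leq Z_j$ $(j\in J)$. The
condition $D_j\leq Z_j$ means $x_j\in H^0(C,\OO(B_j))$, and it implies
$\deg D_j\leq y_j$.
\end{proof}

\section{Study of some multiplicative sums}\label{sec:mult}

A family of functions $f_v$ on $\N^\II$ with $f_v(0)=1$ defines a
multiplicative function $f(\bD)=\prod_vf_v(v(\bD))$. The one that governs our
problem is given by
\[
w_v(e)=\nu(e)\,q_v^{\,a(e)-|e|},\qquad
a(e)=\min_{j\in J}a_j(e),\qquad a_j(e)=e_j+\sum_{i\in I_j}b_ie_i .
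\]

\begin{lem}\label{lem:key}
If $e$ is not ordinary and $\nu(e)\neq0$, then
\[
|e|-a(e)\geq\max\Bigl(2,\ 1+\frac{|e|}{4b}\Bigr).
\]
\end{lem}

\begin{proof}
The set $S=\{i\in I:e_i>0\}$ is incident, so the $s_i$, $i\in S$, have a
common zero on $\T$. Since $dF\neq0$ at that point, some monomial of $F$, say
the third, is divisible by none of the $s_i^2$, $i\in S$. Then $a_3(e)$ is the
sum of the $e_i$ over $I_3\cup\{3\}$. For $j=1,2$, the sum of the $e_i$ over
$I_j\cup\{j\}$ is at least $a(e)/b$. Therefore
\[
n:=|e|-a(e)\geq|e|-a_3(e)\geq2\lceil a(e)/b\rceil .
\]
If $a(e)>0$, this gives $n\geq2$. If $a(e)=0$, then $n=|e|\geq2$ because
$\nu(\one_j)=0$ for $j\in J$. Finally $|e|=n+a(e)\leq2bn$, whence
$n\geq1+n/2\geq1+|e|/(4b)$.
\end{proof}

\begin{rem}\label{rem:hyp}
Hypoth\`ese 4.4 of \cite{Bou} has two parts, and both always hold. The first
says that an incident set has at most three elements. This is true because
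$\mathbf G_m^I$ acts freely on $\T$, so that at least $\rho$ coordinates are
nonzero at each point. The second says that an incident set meeting each $I_j$
in one element contains an $i$ with $b_i=1$. This follows from $dF\neq0$, as
above.
\end{rem}

\begin{defi}
Let $0<\delta\leq1$. A multiplicative function $f$ is \emph{$\delta$-tame} if,
for every $v$, we have $f_v(e)=q_v^{-|e|}$ for ordinary $e$ and
$|f_v(e)|\leq8\,q_v^{-1-\delta|e|}$ for all other $e$.
\end{defi}

Since $a(e)=0$ for ordinary $e$, Lemma~\ref{lem:key} shows that $w$ is
$1/(4b)$-tame.

\begin{prop}\label{prop:mean}
Let $f$ be $\delta$-tame and let $\eps=\delta/3$. The product
$P(f)=\prod_v(1-q_v^{-1})^\rho\sum_ef_v(e)$ converges absolutely, and
$|P(f)-1|\leq c\,q^{-\eps}$ with $c$ independent of the specialization. For
all $y\in\Lambda$,
\[
\sumy f(\bD)-\beta^\rho P(f)\ll q^{-\eps m(y)} .
\]
In particular $\sum^yf(\bD)\ll1$.
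\end{prop}

\begin{proof}
Below, $c_1,c_2,c_3$ depend only on $g$, $\rho$ and $\delta$. Define a
multiplicative function $\tilde f$ by
\begin{equation}\label{eq:conv}
\sum_e\tilde f_v(e)\,t^e=\prod_{i\in I}\Bigl(1-\frac{t_i}{q_v}\Bigr)
\sum_ef_v(e)\,t^e .
\end{equation}
Use the submultiplicative norm
$\|\sum\alpha_et^e\|=\sum|\alpha_e|\,q_v^{\eps|e|}$. The terms of
$\sum f_v(e)t^e$ that are not ordinary have total norm at most
\[
8q_v^{-1}\sum_{e\neq0}q_v^{-2\eps|e|}
\leq8q_v^{-1-\eps}\sum_e2^{-\eps|e|}.
\]
The ordinary terms add up to $1+\sum_{i\in I}t_i/q_v$. Multiplying them by
$\prod(1-t_i/q_v)$ gives $1$ plus terms of degree at least two in the
$t_i/q_v$, whose total norm is at most
$c_1q_v^{2\eps-2}\leq c_1q_v^{-1-\eps}$. Hence
$\sum_{e\neq0}|\tilde f_v(e)|\,q_v^{\eps|e|}\leq c_2q_v^{-1-\eps}$, and
\eqref{eq:weil} yields
\begin{equation}\label{eq:tail}
\sum_{\bD\neq0}|\tilde f(\bD)|\,q^{\eps|\bD|}
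\leq\exp\Bigl(c_2\sum_vq_v^{-1-\eps}\Bigr)-1\leq c_3\,q^{-\eps}.
\end{equation}
As $P(f)=\sum_{\bD}\tilde f(\bD)$, this proves the assertions on $P(f)$.

Let $n\in\Z$. For $i\in I$, let $\sigma_i(n)$ be $q^{-n}$ times the number of
effective divisors of degree $n$ on $C$. For $j\in J$, let $\sigma_j(n)$ be
$1$ if $n\geq0$ and $0$ otherwise. Dividing \eqref{eq:conv} by
$\prod(1-t_i/q_v)$ and taking the product over $v$, we get
\begin{equation}\label{eq:convsum}
\sumy f(\bD)=\sum_{\bD}\tilde f(\bD)\prod_{i\in\II}\sigma_i(y_i-\deg D_i).
\end{equation}
For $i\in I$, Riemann--Roch gives $\sigma_i(n)=\beta-hq^{-n}/(q-1)$ when
$n\geq2g-1$, and $\sigma_i(n)\leq hq$ for all $n$. So for every $i\in\II$ and
every $n\in\Z$ we have $\sigma_i(n)\ll1$ and
$\sigma_i(n)-\sigma_i(+\infty)\ll q^{-\eps n}$. The product in
\eqref{eq:convsum} thus differs from $\beta^\rho$ by
$\ll q^{\eps|\bD|-\eps m(y)}$, and we conclude by \eqref{eq:tail}.
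\end{proof}

\begin{lem}\label{lem:density}
For every $v$ we have $\sum_ew_v(e)=\#X(\kappa_v)/q_v^2$.
\end{lem}

\begin{proof}
Let $O=\kappa_v[[\pi]]$, with its Haar probability measure. For $N\geq1$, let
$\Omega_N$ be the set of $s\in(O\setminus\{0\})^\II$ with $\chi(v(s))=1$ and
$F(s)\equiv0\bmod\pi^N$. By Lemma~\ref{lem:torsor}, such an $s$ reduces to a
point of $\T(\kappa_v)$. Since $dF\neq0$ on $\T$, Hensel's lemma shows that a
proportion $q_v^{1-N}$ of the lifts of any such point lie in $\Omega_N$. Thus
\[
q_v^N\vol(\Omega_N)=q_v^{-\rho-2}\,\#\T(\kappa_v)
=(1-q_v^{-1})^\rho\,\frac{\#X(\kappa_v)}{q_v^2}.
\]
On the other hand, expand $\chi$ by \eqref{eq:mob}. The coefficient of
$\nu(e)$ is the volume of the set defined by $v(s_i)=e_i$ $(i\in I)$,
$v(s_j)\geq e_j$ $(j\in J)$ and $F(s)\equiv0\bmod\pi^N$. For fixed
$(s_i)_{i\in I}$, the linear form $F$ maps $\prod_{j\in J}\pi^{e_j}O$ onto
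$\pi^{a(e)}O$. Therefore
\[
q_v^N\vol(\Omega_N)=(1-q_v^{-1})^\rho\sum_e\nu(e)\,q_v^{\min(a(e),N)-|e|}.
\]
Let $N\to\infty$. Dominated convergence applies because $w$ is tame.
\end{proof}

\section{Counting global sections}\label{sec:RR}

Fix $y\in\Lambda$ and a tuple $\bD$ occurring in $\sum^y$. Minima and maxima
of divisors are taken pointwise, and $\{j,j',j''\}=J$. Let $V$ be the subsheaf
of $\bigoplus_j\OO(B_j)$ defined by $x_1+x_2+x_3=0$. Projecting to $x_j$
gives, as one sees on stalks, an exact sequence
\begin{equation}\label{eq:seq}
0\to\OO(\Phi_j)\to V\to\OO(\Psi_j)\to0,
\end{equation}
where $\Phi_j=\min(B_{j'},B_{j''})$ and
$\Psi_j=\min(B_j,\max(B_{j'},B_{j''}))$. Put
\[
\varphi_j=\deg\Phi_j,\qquad\psi_j=\deg\Psi_j,\qquad
\Theta=\deg V=\varphi_j+\psi_j .
\]
Let $A_j=D_j+\sum_{i\in I_j}b_iD_i$. As $F$ is homogeneous, the divisor
$A_j+B_j$ is independent of $j$, and its degree is $\langle y,\Dtot\rangle$.
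Since $\deg B_j=y_j-\deg D_j$, the identity $\min(P,Q)+\max(P,Q)=P+Q$ gives
\begin{align}
\varphi_j&=y_{j'}+y_{j''}-\langle y,\Dtot\rangle-\deg(D_{j'}+D_{j''})
+\deg\min(A_{j'},A_{j''}),\label{eq:phi}\\
\psi_j&=y_j-\deg D_j-\deg\min(A_{j'},A_{j''})+\deg\min(A_1,A_2,A_3).
\label{eq:psi}
\end{align}
Adding these and using the formula for $-K_X$, we find
$\Theta=d(y)-|\bD|+\deg\min(A_1,A_2,A_3)$. In other words,
\begin{equation}\label{eq:w}
\nu(\bD)\,q^{\Theta}=q^{d(y)}\,w(\bD).
\end{equation}
Call $\bD$ \emph{critical} if $\psi_j\geq0$ and $\varphi_j\leq2g-2$ for all
$j\in J$, and put
\[
\Delta(\bD)=N^*(\bD)-q^{2-2g+\Theta}.
\]

\begin{lem}\label{lem:RR}
\leavevmode
\begin{enumerate}
\item If $\bD$ is not critical, then
$\Delta(\bD)\ll\sum_{j\in J}q^{\Theta-\eta\psi_j}$ for all $0\leq\eta\leq1$.
\item If $\bD$ is critical, then $\Delta(\bD)\ll q^{\Theta-\varphi_j}$ for all
$j\in J$.
\end{enumerate}
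\end{lem}

\begin{proof}
Recall that a divisor of degree $n$ has at most $\max(1,q^{n+1})$ sections.

(1) If some $\psi_j$ is negative, then $x_j=0$ for every section of $V$. So
$N^*(\bD)=0$ and $\Delta(\bD)\ll q^\Theta\leq q^{\Theta-\eta\psi_j}$.

Otherwise all the $\psi_l$ are nonnegative and some $\varphi_j$ is at least
$2g-1$. Then $H^1(\Phi_j)=0$, and \eqref{eq:seq} gives
$\#H^0(V)=q^{1-g+\varphi_j}\,\#H^0(\Psi_j)$. The difference
$\#H^0(\Psi_j)-q^{1-g+\psi_j}$ vanishes if $\psi_j\geq2g-1$, and is $\ll1$ in
any case. Hence $\#H^0(V)-q^{2-2g+\Theta}\ll q^{\varphi_j}$. The sections of
$V$ with a zero coordinate number at most
$\sum_l\#H^0(\Phi_l)\ll1+\sum_lq^{\varphi_l}$. As $\varphi_j\geq-1$, we obtain
\[
\Delta(\bD)\ll\sum_{l\in J}q^{\varphi_l}=\sum_{l\in J}q^{\Theta-\psi_l}
\leq\sum_{l\in J}q^{\Theta-\eta\psi_l}.
\]

(2) Both $N^*(\bD)\leq\#H^0(\Phi_j)\,\#H^0(\Psi_j)$ and $q^{\Theta}$ are
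$\ll q^{\psi_j}=q^{\Theta-\varphi_j}$.
\end{proof}

\section{The main result}\label{sec:main}

For $y\in\Lambda$, set
\[
n_0(y)=\sumy\nu(\bD)\,q^{2-2g+\Theta}.
\]
Let $n_1(y)$ and $n_2(y)$ be the parts of $\sum^y\nu(\bD)\Delta(\bD)$ coming
from the non-critical and the critical tuples respectively. These are the
three sums of \cite[\S6]{Bou}, except that we reverse the signs printed there
for $n_1$ and $n_2$, as point~(1) below requires. For any numbering of $J$,
put
\[
\cC_\lambda=\{y\in\Ceff^\vee:\ (1-\lambda)(y_1+y_2)\geq
\langle y,\Dtot\rangle\}.
\]
These cones shrink as $\lambda$ grows, so it is enough to consider
$\lambda\leq1$.

\begin{thm}\label{thm:main}
Let $\eps=1/(12b^2)$. The following hold in every specialization and for every
$y\in\Lambda$.
\begin{enumerate}
\item $\#H_y(\Fq)=n_0(y)+n_1(y)+n_2(y)$.
\item $q^{-d(y)}n_0(y)-\gamma\ll q^{-\eps m(y)}$; moreover
$q^{2g-2}\gamma\to1$ as $q\to\infty$.
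\item $q^{-d(y)}n_1(y)\ll q^{-\eps m(y)}$.
\item If $0<\lambda\leq1$ and $y\in\cC_\lambda$, then
$q^{-d(y)}n_2(y)\ll q^{-\lambda m(y)}$.
\end{enumerate}
Consequently, for each type in Definition~\ref{def:error}, $n_0$ is a dominant
term and $n_1$ is an error term on $\Ceff^\vee$, and $n_2$ is an error term on
$\cC_\lambda$ for every $\lambda>0$.
\end{thm}

The last sentence follows from the estimates by the next lemma.

\begin{lem}\label{lem:error}
Let $\eps>0$. If $q^{-d(y)}f(y)\ll q^{-\eps m(y)}$ on $\cP\cap\Lambda$, then
$f$ is an error term of every type on $\cP$.
\end{lem}

\begin{proof}
Each $y_i$ is a nonzero linear form that is nonnegative on $\cP$. So on $\cP$
the function $m(y)$ is at least a fixed positive multiple of
$\dist(y,\partial\cP)$. This settles type II. It also settles the geometric
type, since $q^{2g-2+c-\eps m(y)}\to0$ as $q\to\infty$ once $m(y)$ is large
enough.

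For strong type I, fix $q$ and $i\in\II$. As $-K_X$ is interior to $\Ceff$,
the $y\in\Lambda$ with $d(y)=n$ have norm $O(n)$. If $\E_i$ is not
proportional to $K_X$, then $O((n+1)^{\rho-2})$ of them have any given value
of $y_i$. If it is, then $y_i$ is a fixed positive multiple of $n$. In both
cases $\sum_{d(y)=n}q^{-\eps y_i}=O((n+1)^{\rho-2})$. Summing over $i$, we see
that $\sum|f(y)|\,t^{d(y)}$ is dominated by a multiple of $(1-qt)^{1-\rho}$.
\end{proof}

Let $\cP_\lambda$ be the union of the cones $\cC_\lambda$ over all admissible
choices of variables and all their numberings. The theorem and
Lemmas~\ref{lem:error} and~\ref{lem:LW} give the following.

\begin{cor}
Strong Manin I and Manin II (for finite $k$) and geometric Manin (for any
perfect $k$) hold on $\cP_\lambda$ for every $\lambda>0$. Each of the four
conjectures holds on $\Ceff^\vee$ if and only if $n_2$ is an error term of the
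corresponding type there.
\end{cor}

The cones are those of \cite{Bou}, so the computations made there for
Derenthal's surfaces (Corollaire 6.6 and Table 1) apply unchanged.

\section{Proof of Theorem \ref{thm:main}}

Point (1) is Lemma~\ref{lem:lift}. Each of the other points is one application
of Proposition~\ref{prop:mean}.

\subsection{Proof of point 2}
By \eqref{eq:w}, we have $q^{-d(y)}n_0(y)=q^{2-2g}\sum^yw(\bD)$. By
Lemma~\ref{lem:density}, we have $\gamma=q^{2-2g}\beta^\rho P(w)$. The
estimate follows because $w$ is $1/(4b)$-tame. As $q\to\infty$, $P(w)\to1$ by
Proposition~\ref{prop:mean} and $\beta\to1$ by \eqref{eq:weil}.

\subsection{Proof of point 3}
Let $\eta=1/(8b^2)$. By \eqref{eq:psi},
$y_j-\psi_j=\sum_vu_j(v(\bD))\deg v$, where
\[
u_j(e)=e_j+\min(a_{j'}(e),a_{j''}(e))-a(e).
\]
We have $u_j(e)=0$ for ordinary $e$, and $u_j(e)\leq b|e|$ for all $e$. So the
multiplicative function $f_j$ with local factors
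$|w_v(e)|\,q_v^{\eta u_j(e)}$ is $1/(8b)$-tame. Lemma~\ref{lem:RR}(1),
\eqref{eq:w} and Proposition~\ref{prop:mean} now give
\[
q^{-d(y)}n_1(y)\ll\sum_{j\in J}q^{-\eta y_j}\sumy f_j(\bD)\ll q^{-\eta m(y)}.
\]

\subsection{Proof of point 4}
Let $\theta=1-\lambda/2$ and $U=\deg\max(D_1,D_2)$. In $\sum^y$ we have
$U\leq y_1+y_2$. Since $A_j\geq D_j$ and $y\in\cC_\lambda$, formula
\eqref{eq:phi} gives
\[
\varphi_3\geq\lambda(y_1+y_2)-U\geq\tfrac\lambda2(y_1+y_2)-\theta U
\geq\lambda\,m(y)-\theta U .
\]
The function $f(\bD)=|w(\bD)|\,q^{\theta U}$ is multiplicative, with local
factors $|w_v(e)|\,q_v^{\theta\max(e_1,e_2)}$. For ordinary $e$ we have
$e_1=e_2=0$. For any other $e$ with $\nu(e)\neq0$ we have
$\max(e_1,e_2)\leq1$, and a convex combination of the two bounds of
Lemma~\ref{lem:key} gives
\[
|e|-a(e)\geq2\theta+(1-\theta)\Bigl(1+\frac{|e|}{4b}\Bigr)
=1+\theta+\frac{\lambda|e|}{8b}.
\]
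So $f$ is $\lambda/(8b)$-tame. By Lemma~\ref{lem:RR}(2), \eqref{eq:w} and
Proposition~\ref{prop:mean},
\[
q^{-d(y)}n_2(y)\ll q^{-\lambda m(y)}\sumy f(\bD)\ll q^{-\lambda m(y)}.
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
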